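\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\a}{\mathsf a}
\renewcommand{\b}{\mathsf b}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title[Entropy of the open ASEP]{Entropy of the open ASEP: Logarithmic corrections and Brownian pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Shannon entropy and all R\'enyi entropies of the stationary open asymmetric simple exclusion process (ASEP) on $N$ sites up to an error $o(\log N)$, in the whole phase diagram under Liggett's condition. The leading term is that of a Bernoulli measure, as conjectured by Wood, Blythe and Evans. In the maximal current phase there is a universal negative correction of order $\log N$, whose coefficient is given by the survival exponent of a Brownian pursuit problem. This answers a question of Derrida, Lebowitz and Speer on stationary states with non-Gaussian fluctuations. The same coefficient appears under weak asymmetry and for the open KPZ equation on a long interval. The proof builds on the birth--death representation of Bryc polynomials due to Schmid and Yang.
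\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Preface}

The stationary state of a system driven by two reservoirs looks locally like an equilibrium state, but it has correlations over macroscopic distances. One way to measure their effect is through the entropy. To leading order there is no effect: Bahadoran \cite{Bah} showed for a large class of open exclusion processes that the entropy per site is that of local equilibrium. For the symmetric process, Derrida, Lebowitz and Speer \cite{DLS} argued that the next term is a constant determined by the Gaussian density fluctuations. In their concluding section they ask what happens when the fluctuations are not Gaussian, and they name the open asymmetric simple exclusion process (ASEP) as the example.

Wood, Blythe and Evans \cite{WBE} took a first step for the totally asymmetric process (TASEP). They computed its R\'enyi entropy of order $2$ from the generating function of a walk in a quadrant, and found a logarithmic correction in the maximal current phase. They conjectured that the leading term is that of a Bernoulli measure for all orders. Their computation is specific to order $2$ and does not reach the Shannon entropy.

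In this paper, we find the leading term and the logarithmic correction for every order $\lambda>0$, every asymmetry, and every phase. The main case is the maximal current phase, where the Shannon entropy equals $N\log2-(\theta+o(1))\log N$ for a constant $\theta\in(0.34,0.5]$ that does not depend on the rates. We start from an idea of Schmid and Yang \cite{SY}. They exponentiate a birth--death chain to show that the weights in Bryc's two-layer representation \cite{Bryc} behave like a power of an exponential sum. They do so on the scale of the KPZ equation. We extend their linear recursion to a one-parameter family of recursions, which controls the weights on all larger scales.

\subsection{The open ASEP and its entropy}

Fix $q\in[0,1)$ and $\alpha,\beta\in(0,1]$. The open ASEP is the Markov chain on $\{0,1\}^N$ in which particles jump to an empty neighboring site, at rate $1$ to the right and at rate $q$ to the left. At site $1$, particles enter at rate $\alpha$ and leave at rate $q(1-\alpha)$. At site $N$, they leave at rate $\beta$ and enter at rate $q(1-\beta)$. This relation between the rates is Liggett's condition, which we assume throughout. Write $\mu_N$ for the stationary measure, and set
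\[
\a=\frac{1-\alpha}{\alpha},\qquad \b=\frac{1-\beta}{\beta},\qquad \rho=\frac{1}{1+\max(\a,\b,1)} .
\]
The maximal current phase is $\a,\b<1$. The low and high density phases are $\a>\max(\b,1)$ and $\b>\max(\a,1)$, and they meet on the coexistence line $\a=\b>1$. In each case the local density in the bulk is $\rho$ or $1-\rho$. For $\lambda>0$, the R\'enyi and Shannon entropies are
\[
H_\lambda(\mu_N)=\frac1{1-\lambda}\log\sum_\tau\mu_N(\tau)^\lambda\quad(\lambda\ne1),\qquad H_1(\mu_N)=-\sum_\tau\mu_N(\tau)\log\mu_N(\tau).
\]
Let $h_\lambda(\rho)=h_\lambda(1-\rho)$ be the same quantity for a single Bernoulli variable of mean $\rho$. The correction to $Nh_\lambda(\rho)$ involves the following exponent.

\begin{definition}\label{def:xi}
Let $B_1,B_2$ be independent standard Brownian motions. For $\lambda>0$, set
\[
Z_t=\P\big(B_2(r)\le B_1(r)+1\text{ for all }r\le t\ \big|\ B_1\big),\qquad
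\xi(\lambda)=-\lim_{t\to\infty}\frac{\log\E[Z_t^\lambda]}{\log t},
\]
\[
\theta(\lambda)=\frac{\lambda-2\xi(\lambda)}{\lambda-1}\quad(\lambda\neq1),\qquad\theta(1)=1-2\xi'(1).
\]
\end{definition}

For an integer $k$, $\E[Z_t^k]$ is the probability that a Brownian prey escapes $k$ independent Brownian pursuers until time $t$. Thus $\xi$ interpolates the capture exponents of Bramson and Griffeath \cite{BG}.

\begin{proposition}\label{prop:xi}
The limit $\xi(\lambda)$ exists for all $\lambda>0$. The function $\xi$ is concave and continuously differentiable, with $\xi(1)=\frac12$ and $\xi(2)=\frac34$. Moreover, $0.34<\theta(1)\le\theta(2)=\frac12$.
\end{proposition}

Our main result is as follows.

\begin{theorem}\label{thm:main}
Fix $q\in[0,1)$, $\a,\b\ge0$ and $\lambda>0$. As $N\to\infty$,
\[
H_\lambda(\mu_N)=Nh_\lambda(\rho)+\kappa\log N+o(\log N),\qquad
\kappa=\begin{cases}
-\theta(\lambda)&\text{if }\max(\a,\b)<1,\\
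-\theta(\lambda)/2&\text{if }\min(\a,\b)<\max(\a,\b)=1,\\
1&\text{if }\a=\b>1,\\
0&\text{otherwise.}
\end{cases}
\]
If $\max(\a,\b)>1$, the error is $O(1)$ for $\lambda\ne1$ and $O(\sqrt{\log N})$ for $\lambda=1$.
\end{theorem}

In particular, the entropy difference considered in \cite{DLS} diverges to $-\infty$ in the maximal current phase and to $+\infty$ on the coexistence line. We do not determine the constant-order term, and we have no closed form for $\theta(1)$. To our knowledge, none is known even for $\xi(3)$.

\subsection{Weak asymmetry and the open KPZ equation}

When $q\to1$, the correction is governed by the length of the system in KPZ units. Fix $u,v\ge0$ with $u+v>0$. Put $\chi=1$ if $uv>0$, and $\chi=0$ otherwise.

\begin{theorem}\label{thm:weak}
Consider any sequence of pairs $(N,q)$ with $q\in[\frac12,1)$ and $N(1-q)^2\to\infty$, and let $\a=q^u$, $\b=q^v$. Then, for every $\lambda>0$,
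\[
H_\lambda(\mu_N)=N\log2-\Big(\frac{1+\chi}2\,\theta(\lambda)+o(1)\Big)\log\big(N(1-q)^2\big).
\]
\end{theorem}

The stationary measure of the open KPZ equation on $[0,L]$ with boundary parameters $u,v$ has density
\begin{equation}\label{eq:KPZ}
f_L=\frac{\E[\Theta\mid B_1]}{\E[\Theta]},\qquad \Theta=e^{-v(B_1(L)-B_2(L))}\Big(\int_0^Le^{-(B_1(r)-B_2(r))}\,dr\Big)^{-u-v},
\end{equation}
with respect to the law of $B_1$; see \cite{BLD,DGR} and \cite[Theorem 1.3]{SY}.

\begin{corollary}\label{cor:KPZ}
As $L\to\infty$, we have $\E[f_L^\lambda]=L^{(1+\chi)(\lambda/2-\xi(\lambda))+o(1)}$ for every $\lambda>0$. The relative entropy with respect to Brownian motion satisfies $\E[f_L\log f_L]=\big(\frac{1+\chi}2\theta(1)+o(1)\big)\log L$.
\end{corollary}

\subsection{Related works}

The exponential order of the stationary weights was studied by Bernardin and Landim \cite{BL} for the symmetric process, and by Bernardin, Gon\c calves and Landim \cite{BGL} for the TASEP. Those results concern the term of order $N$. The closest earlier result on corrections is \cite{WBE}, which treats $q=0$ and $\lambda=2$, and is more precise than ours in that case. For the symmetric process, Bodineau and Dagallier \cite{BD} give relative entropy approximations by discrete Gaussian measures.

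The non-Gaussian fluctuations in the maximal current phase were found by Derrida, Enaud and Lebowitz \cite{DEL}; see \cite{BW} for general $q$. Two-layer Gibbs descriptions of open systems were developed in \cite{BCY}. Bryc \cite{Bryc} obtained the version used here, and Schmid and Yang \cite{SY1} found its birth--death interpretation. Their series \cite{SY1,SY2,SY3} gives total variation approximations of $\mu_N$, and \cite{SY} treats the KPZ scaling.

For the pursuit problem it is known that $\xi(3)<1<\xi(4)$; see \cite{BG,RT}. The almost sure decay of $Z_t$ was studied by Mallein and Mi\l o\'s \cite{MM}. We borrow from this literature the use of correlation inequalities and subadditivity to construct the exponent.

\subsection{Strategy for the proof}

The measure $\mu_N$ is the law of one of two reweighted random walks. In the maximal current phase, our bounds on Bryc polynomials show that the reweighting essentially forces the walks not to cross and to meet at both ends. Hence $\mu_N(\tau)$ is governed by the probability that the second walk stays below the first, given the first. A strong approximation turns the moments of this probability into moments of $Z_t$, with one factor for each boundary. This gives the R\'enyi entropies.

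To reach $\lambda=1$, we need $\xi$ to be differentiable. We prove this by Gaussian log-concavity. In the other phases, we decompose according to the point where the two walks come closest, and compare with a mixture of product measures.

\subsection{Outline of the paper}

Section~\ref{sec:two} recalls the two-layer representation and proves the bounds on Bryc polynomials. Section~\ref{sec:xi} proves Proposition~\ref{prop:xi}. Section~\ref{sec:MC} treats the maximal current phase, including Theorem~\ref{thm:weak} and Corollary~\ref{cor:KPZ}. Section~\ref{sec:HD} treats the remaining phases. Constants $c,C>0$ may change from line to line and never depend on $N$.

\section{The two-layer representation and bounds on Bryc polynomials}\label{sec:two}

\subsection{Basic notations}

For $\tau,\tau'\in\{0,1\}^N$ and $0\le j\le N$, let
\[
S_j=\sum_{i\le j}(2\tau_i-1),\qquad S'_j=\sum_{i\le j}(2\tau'_i-1),\qquad\gamma_j=\tfrac12(S_j-S'_j).
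\]
Write $\gamma_*=\min_j\gamma_j$, and let $d_0=-\gamma_*$ and $d_1=\gamma_N-\gamma_*$ be the heights of the endpoints above the minimum. The numbers $\sigma_i=\#\{j:\gamma_j=\gamma_*+i\}$ form a composition $\sigma=(\sigma_0,\dots,\sigma_r)$ of $N+1$, where $r=\max_j\gamma_j-\gamma_*$. We set
\[
M=\sum_{j=0}^Nq^{\gamma_j-\gamma_*}=\sum_{i=0}^r\sigma_iq^i,\qquad (z;q)_n=\prod_{l=0}^{n-1}(1-zq^l).
\]

\subsection{The birth--death chain}

\begin{definition}[\cite{SY1,SY}]
Let $\mathsf s_i=1$ for $i\in\{\sigma_r,\sigma_r+\sigma_{r-1},\dots,\sigma_r+\dots+\sigma_1\}$, and $\mathsf s_i=0$ otherwise. Start a Markov chain at $X_1=0$. For $1\le i\le N$, given $X_i=j$, let
\[
X_{i+1}=j+1\ \text{ with probability }\frac{q^{j+1}-q^{i+1}}{1-q^{i+1}}\ \text{ if }\mathsf s_i=0,\qquad
X_{i+1}=j-1\ \text{ with probability }\frac{1-q^{j}}{1-q^{i+1}}\ \text{ if }\mathsf s_i=1,
\]
and let $X_{i+1}=j$ otherwise. Then $X:=X_{N+1}\in\{0,\dots,N\}$. The Bryc polynomial is $W_\sigma(z)=\E[z^X]$.
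\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{Bryc}, \cite{SY1}; see \cite[Theorem 2.4]{SY}}]\label{thm:two}
With the convention $0^0=1$,
\[
\mu_N(\tau)\propto\sum_{\tau'}w(\tau,\tau'),\qquad w(\tau,\tau')=\a^{d_0}\b^{d_1}W_\sigma(\a\b).
\]
\end{theorem}

Reversing both layers and exchanging particles with holes replaces $\gamma$ by $\tilde\gamma_j=\gamma_{N-j}-\gamma_N$. This preserves $\sigma$ and exchanges $d_0$ and $d_1$. The entropies are therefore symmetric in $\a$ and $\b$, and we assume $\a\le\b$ from now on.

\subsection{Bounds for all compositions}

For $q=0$ we have $W_\sigma\equiv1$, and this identity replaces every use of the next proposition. Part (3) extends \cite[Lemma 3.9]{SY}, up to constants, from $N\asymp(1-q)^{-2}$ to all larger $N$.

\begin{proposition}\label{prop:W}
Let $q\in(0,1)$.
\begin{enumerate}
\item For integers $0\le k\le N$ and $0\le z\le q^{-k}$, we have $W_\sigma(z)\le q^{-k(k-1)/2}M^k$.
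\item For $z\ge0$, we have $W_\sigma(z)\ge e^{-M/(1-q)}$.
\item For $s>0$ there is $C=C(s)$ such that, whenever $q\ge\frac12$ and $N(1-q)\ge1$,
\[
C^{-1}\le\big((1-q)M\big)^sW_\sigma(q^s)\le C .
\]
\item For $z\ge0$ there are $c,C$, depending on $q$ and $z$, such that the following holds for $N\ge C$. If two compositions of $N+1$ satisfy $\sigma_i=\hat\sigma_i$ for all $i<h$, then $|W_\sigma(z)-W_{\hat\sigma}(z)|\le CN^Ce^{-ch}$.
\end{enumerate}
\end{proposition}

The proof rests on the following identity. Its coefficient of $y$ is the recursion for the exponentiated chain in \cite[Lemma 3.2]{SY}.

\begin{lemma}\label{lem:mart}
Let $\Pi_i(y)=\prod_{l=0}^{i-1}(1+yq^{l-X_i})$. Then $\E[\Pi_{i+1}(y)\mid X_i]=(1+y)\Pi_i(q^{\mathsf s_i}y)$ for $1\le i\le N$, and
\begin{equation}\label{eq:mart}
\E\big[\Pi_{N+1}(y)\big]=\prod_{j=0}^N\big(1+yq^{\gamma_j-\gamma_*}\big).
\end{equation}
\end{lemma}

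\begin{proof}
Suppose $X_i=j$. If $\mathsf s_i=0$, then $\Pi_{i+1}(y)$ equals $\Pi_i(y)$ times $1+yq^{-j-1}$ or $1+yq^{i-j}$, according to whether the chain moves. The mean of this factor is
\[
1+y\,\frac{(1-q^{i-j})+(q^{i-j}-q^{i+1})}{1-q^{i+1}}=1+y.
\]
If $\mathsf s_i=1$, then $\Pi_{i+1}(y)$ equals $\Pi_i(qy)$ times $1+yq^{i+1-j}$ or $1+yq^{-j}$. The mean of this factor is
\[
1+y\,\frac{(q^{i+1-j}-q^{i+1})+(1-q^{i+1-j})}{1-q^{i+1}}=1+y.
\]
Now iterate from $\Pi_1(y)=1+y$. Each step adds a factor $1+y$, and each step with $\mathsf s_i=1$ replaces $y$ by $qy$ in the older factors. The result is $\prod_{i=0}^r(1+yq^i)^{\sigma_i}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Let $e_k$ be the elementary symmetric polynomial of degree $k$. The coefficient of $y^k$ in \eqref{eq:mart} gives
\begin{equation}\label{eq:ek}
\E[q^{-kX}]\,e_k(1,q,\dots,q^N)=e_k\big(q^{\gamma_0-\gamma_*},\dots,q^{\gamma_N-\gamma_*}\big)\le M^k.
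\end{equation}
Since $e_k(1,\dots,q^N)\ge q^{k(k-1)/2}$, part (1) follows.

Next take $y=-q^{n+1}$ with $n\ge0$. Then $\Pi_{N+1}(y)$ vanishes if $X>n$, and equals $(q^{n-X+1};q)_{N+1}$ otherwise. Multiplying by $z^n$ and summing gives, for $|z|<1$,
\begin{equation}\label{eq:series}
W_\sigma(z)\sum_{i\ge0}z^i(q^{i+1};q)_{N+1}=\sum_{n\ge0}z^n\prod_{j=0}^N\big(1-q^{n+1+\gamma_j-\gamma_*}\big).
\end{equation}
By the $q$-binomial theorem, the sum on the left is $(q;q)_{N+1}/(z;q)_{N+2}$, so this recovers Bryc's series \cite{Bryc}. For part (2), use $W_\sigma(z)\ge W_\sigma(0)$, evaluate \eqref{eq:series} at $0$, and note that $1-x\ge e^{-x/(1-q)}$ for $0\le x\le q$.

For the lower bound in (3), Jensen's inequality and \eqref{eq:ek} with $k=1$ give
\[
W_\sigma(q^s)\ge\E[q^{-X}]^{-s}=(1-q^{N+1})^s\big((1-q)M\big)^{-s},
\]
and $q^{N+1}\le e^{-1}$. For the upper bound, take $z=q^s$ in \eqref{eq:series}. The right side is at most
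\[
\sum_{n\ge0}q^{sn}e^{-q^{n+1}M}\le q^{-2s}\int_{\mathbb R}q^{sx}e^{-q^xM}\,dx\le\frac{CM^{-s}}{1-q}.
\]
Let $i_0\ge0$ be minimal with $q^{i_0+1}\le(1-q)/2$, so that $q^{i_0}>(1-q)/2$. For $i\ge i_0$ we have $(q^{i+1};q)_{N+1}\ge1-q^{i+1}/(1-q)\ge\frac12$. The sum on the left of \eqref{eq:series} is thus at least $\frac12q^{si_0}/(1-q^s)\ge c(1-q)^{s-1}$. This proves (3).

For (4), the products in \eqref{eq:series} for $\sigma$ and $\hat\sigma$ differ by at most $(N+1)q^h$. Hence $|W_\sigma-W_{\hat\sigma}|\le CNq^h$ on the disc of radius $\frac12$. Choose $k\ge1$ with $q^{-k}>z$. By (1), the difference is at most $CN^k$ on the circle of radius $q^{-k}$. Hadamard's three-circle theorem gives the claim.
\end{proof}

\section{The pursuit exponent}\label{sec:xi}

We prove Proposition~\ref{prop:xi} through three lemmas. Write $F_t(\lambda)=-\log\E[Z_t^\lambda]$, which is concave in $\lambda$.

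\begin{lemma}\label{lem:exist}
For every $\lambda>0$, the ratio $F_t(\lambda)/\log t$ has a finite limit as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $t,s\ge1$. Survival until time $t+ts$ follows from survival until $t$, the bounds $B_1(t)\ge\sqrt t$ and $B_2(t)\le0$, and the event that the increment of $B_2-B_1$ after time $t$ stays below $\sqrt t$ for a time $ts$. Harris' inequality holds for monotone functions of Brownian increments, by discretization. Applying it to $B_2$ gives
\[
Z_{ts}\ge Z_{t+ts}\ge\tfrac12Z_t\,\one_{\{B_1(t)\ge\sqrt t\}}\,\tilde Z ,
\]
where $\tilde Z$ has the law of $Z_s$ and is independent of $B_1|_{[0,t]}$. Applying it to $B_1$ then gives $F_{ts}(\lambda)\le F_t(\lambda)+F_s(\lambda)+C_\lambda$. Since $F_t(\lambda)$ is finite, nonnegative and monotone in $t$, Fekete's lemma applies.
\end{proof}

\begin{lemma}\label{lem:C1}
The function $\xi$ is continuously differentiable on $(0,\infty)$.
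\end{lemma}

\begin{proof}
Fix $t$, and impose the constraint defining $Z_t$ only at the multiples of $t/n$, where $n$ is a power of $2$. Let $x,y\in\mathbb R^n$ be the normalized increments of $B_1,B_2$, and let $\varphi$ be the standard Gaussian density. The constraint reads $y-x\in\mathcal K$ for a convex set $\mathcal K$ with nonempty interior. The discretized version of $Z_t$ is
\[
Z(x)=\int_{\mathcal K}\varphi(x+z)\,dz .
\]
This function is smooth and positive, and it is log-concave by Pr\'ekopa's theorem.

Let $p$ be the mean of $y$ conditioned on $y-x\in\mathcal K$, so that $\nabla\log Z(x)=-p$. By Jensen's inequality,
\[
e^{|p|^2}\le\E\big[e^{\langle p,y\rangle}\,\big|\,y-x\in\mathcal K\big]\le e^{|p|^2/2}/Z(x).
\]
Hence $|\nabla\log Z|^2\le-2\log Z$.

Let $F(\lambda)=-\log\int Z^\lambda\varphi$, and let $\E_\lambda$ refer to the probability density proportional to $Z^\lambda\varphi$. The negative logarithm of this density has Hessian at least the identity. The Brascamp--Lieb variance inequality \cite{BrL} therefore gives
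\[
-F''(\lambda)=\operatorname{Var}_\lambda(\log Z)\le\E_\lambda|\nabla\log Z|^2\le2\,\E_\lambda[-\log Z]=2F'(\lambda).
\]
Fix $\lambda_0>0$. Since $F$ is concave and $F(0)=0$, we have $F'(\lambda)\le F(\lambda_0)/\lambda_0$ for $\lambda\ge\lambda_0$. Thus $F(\lambda)+\lambda^2F(\lambda_0)/\lambda_0$ is convex on $[\lambda_0,\infty)$.

As $n\to\infty$, $Z$ decreases to $Z_t$, so $F\to F_t$. Dividing by $\log t$ and letting $t\to\infty$, we find that $\xi(\lambda)+\lambda^2\xi(\lambda_0)/\lambda_0$ is convex on $[\lambda_0,\infty)$. A concave function with this property is continuously differentiable on $(\lambda_0,\infty)$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\xi(1)-\xi'(1)\ge\frac{49}{50\pi}-\frac7{50}$.
\end{lemma}

\begin{proof}
Let $\hat\E$ denote expectation conditioned on $B_2\le B_1+1$ on $[0,t]$. Under this conditioning, $B_1$ has density $Z_t/\E[Z_t]$, and its relative entropy is $\mathcal H_t=F_t(1)-F_t'(1)$. By concavity and Lemma~\ref{lem:C1}, $\mathcal H_t/\log t\to\xi(1)-\xi'(1)$.

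We first compute two moments. The conditioning leaves $(B_1+B_2)/\sqrt2$ unchanged and independent of $Y=(1+B_1-B_2)/\sqrt2$. It conditions $Y$ to stay nonnegative. Let $\psi_s(y)=\P(|B_1(s)|\le y)$. For $1\le r\le t/2$, the conditioned law of $Y(r)$ has density
\[
\frac{\psi_{t-r}(y)/y}{\psi_t(Y(0))/Y(0)}=1+O\Big(\frac{r+y^2}t\Big)
\]
with respect to the law at time $r$ of a three-dimensional Bessel process started at $Y(0)$. The latter has mean $\sqrt{8r/\pi}+O(1)$ and second moment $3r+O(1)$. It follows that
\begin{equation}\label{eq:mom}
\hat\E[B_1(r)]=2\sqrt{r/\pi}+O(1+r^{3/2}/t),\qquad\hat\E[B_1(r)^2]=2r+O(\sqrt r+r^2/t).
\end{equation}

Let $h(r)=xr^{-1/2}-yB_1(r)/r$ on $[1,t/2]$, with constants $x,y$. The variable $\exp(\int h\,dB_1-\frac12\int h^2\,dr)$ has mean at most $1$ under Wiener measure. Hence $\mathcal H_t\ge\hat\E[\int h\,dB_1-\frac12\int h^2\,dr]$. By It\^o's formula,
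\[
\int\frac{dB_1}{\sqrt r}=\Big[\frac{B_1}{\sqrt r}\Big]_1^{t/2}+\frac12\int\frac{B_1}{r^{3/2}}\,dr,\qquad
\int\frac{B_1}r\,dB_1=\Big[\frac{B_1^2}{2r}\Big]_1^{t/2}+\frac12\int\Big(\frac{B_1^2}{r^2}-\frac1r\Big)dr .
\]
Inserting \eqref{eq:mom}, we obtain
\[
\mathcal H_t\ge\Big(\frac x{\sqrt\pi}-\frac y2-\frac{x^2}2+\frac{2xy}{\sqrt\pi}-y^2\Big)\log t-C .
\]
Take $x=7/(5\sqrt\pi)$ and $y=1/5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:xi}]
Existence, concavity and differentiability are proved above. The reflection principle gives $\xi(1)=\frac12$. Next, $\E[Z_t^2]$ is the probability that two Brownian motions with correlation $\frac12$ both stay above $-1$ until time $t$. This is the survival probability of a planar Brownian motion in a wedge of angle $2\pi/3$, which is of order $t^{-3/4}$ by \cite{Spi}. So $\xi(2)=\frac34$ and $\theta(2)=\frac12$. Concavity gives $\xi'(1)\ge\frac14$, that is, $\theta(1)\le\frac12$. Finally, $\theta(1)=2(\xi(1)-\xi'(1))>0.34$ by Lemma~\ref{lem:lower}.
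\end{proof}

\section{The maximal current phase}\label{sec:MC}

In this section, $\P$ is the uniform measure on pairs $(\tau,\tau')$. We write $\P'$ and $\E'$ for averages over $\tau'$ with $\tau$ fixed. To treat fixed and weak asymmetry together, we measure heights in units of an integer $m\ge1$, and lengths in units of $m^2$. Set
\[
\ell=N/m^2,\qquad\Omega=\max_{|i-j|\le m^2}|\gamma_i-\gamma_j|/m .
\]

\begin{proposition}\label{prop:MC}
Fix $\chi\in\{0,1\}$ and $c_0,C_0>0$. Consider a sequence of pairs $(N,m)$ with $\ell\to\infty$, and nonnegative weights $w(\tau,\tau')$ such that
\begin{enumerate}
\item[(A)] $w\le C_0\exp\big(C_0\Omega-c_0(d_0+\chi d_1)/m\big)$;
\item[(B)] if $\max(d_0,\chi d_1)\le2(m-1)$, then $w\ge c_0e^{-C_0I}$, where $I=m^{-2}\sum_{j=0}^Ne^{-c_0(\gamma_j-\gamma_*)/m}$.
\end{enumerate}
Then, for every $\lambda>0$,
\[
\E\big[(\E'w)^\lambda\big]=\ell^{-(1+\chi)\xi(\lambda)-\chi\lambda/2+o(1)} .
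\]
\end{proposition}

Let $K=(\log\ell)^2$. We call a quantity \emph{negligible} if it is $O(\ell^{-A})$ for every $A$. We will repeatedly use the following observation. If $p,\hat p\in[0,1]$ and $p\le\hat p+\eta$ outside an event of probability $\eta$, then
\begin{equation}\label{eq:compare}
\E[p^\lambda]\le2^\lambda\big(\E[\hat p^\lambda]+\eta^\lambda\big)+\eta .
\end{equation}
We first transfer the exponent $\xi$ to random walks, for a barrier at distance $Km$.

\begin{lemma}\label{lem:KMT}
Fix $\delta>0$, and let $\delta N\le n\le N$. Then $p_n=\P'(\min_{j\le n}\gamma_j\ge-Km)$ satisfies $\E[p_n^\lambda]=\ell^{-\xi(\lambda)+o(1)}$.
\end{lemma}

\begin{proof}
By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, we can couple $S$ with $B_1$ so that
\[
\P\Big(\max_{j\le n}|S_j-B_1(j)|>C\log n+x\Big)\le Ce^{-cx}\qquad\text{for all }x\ge0.
\]
Independently, couple $S'$ with $B_2$ in the same way. We have $\log n\le\log\ell+2m=o(Km)$. The probability that $B_1$ oscillates by more than $Km/4$ in one of the $n$ unit intervals is at most $Cm^2\ell e^{-cK^2m^2}$. So, outside an event of negligible probability, $|S_{\lfloor r\rfloor}-B_1(r)|\le Km/2$ for all $r\le n$. The same holds for $S'$ and $B_2$. When both bounds hold,
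\[
\min_{[0,n]}(B_1-B_2)\ge-Km\ \Longrightarrow\ \min_{j\le n}\gamma_j\ge-Km\ \Longrightarrow\ \min_{[0,n]}(B_1-B_2)\ge-3Km .
\]
By Brownian scaling, the conditional probabilities of the outer events given $B_1$ have the laws of $Z_{n/(Km)^2}$ and $Z_{n/(3Km)^2}$. Both times are $\ell^{1+o(1)}$. We conclude by \eqref{eq:compare} and Lemma~\ref{lem:exist}.
\end{proof}

Next, we show that moving the barrier to distance $m$ costs only a power of $K$.

\begin{lemma}\label{lem:entrance}
Fix $\delta\in(0,1]$, and let $T=\lfloor\delta N\rfloor$. There is an event $\mathcal L_0$, determined by the first $T$ sites, increasing in $\tau$ and decreasing in $\tau'$, such that $\E[\P'(\mathcal L_0)^\lambda]\ge\ell^{-\xi(\lambda)-o(1)}$, and such that on $\mathcal L_0$,
\begin{equation}\label{eq:L0}
\min_{j\le T}\gamma_j>-m,\qquad m^{-2}\sum_{j\le T}e^{-c_0\gamma_j/m}\le C .
\end{equation}
\end{lemma}

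\begin{proof}
For an integer $r\ge1$, call a block of $4r^2$ steps of a walk \emph{good} if its partial sums stay above $-r$ and its total is at least $2r$. For simple random walk this has positive probability for each $r$. By Donsker's theorem, the probability is bounded below by some $p_*>0$ uniformly in $r$.

Let $k$ be minimal with $2^k\ge K+1$. Starting at time $0$, lay out $k$ consecutive blocks with $r=2^im$ for $i=0,\dots,k-1$. Their total length is $n_0\le CK^2m^2=o(N)$. Let $\mathcal L_0$ be the event that all blocks are good for both $S$ and $-S'$, and that $\gamma_j-\gamma_{n_0}\ge-Km$ for $n_0\le j\le T$. This event has the stated monotonicity. By independence and Lemma~\ref{lem:KMT},
\[
\E[\P'(\mathcal L_0)^\lambda]\ge p_*^{k(1+\lambda)}\E[p_{T-n_0}^\lambda]=\ell^{-\xi(\lambda)-o(1)} .
\]
On $\mathcal L_0$, we have $\gamma_j>(2^i-2)m$ in block $i$. Also $\gamma_{n_0}\ge2(2^k-1)m\ge2Km$, so $\gamma_j\ge Km$ for $n_0\le j\le T$. The normalized sum in \eqref{eq:L0} is therefore at most $1+\sum_{i\ge0}4^{i+1}e^{-c_0(2^i-2)}+\ell e^{-c_0K}\le C$.
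\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:MC}]
We prove the upper bound first, and then the lower bound in two steps.

\medskip\noindent\textbf{Step 1.} We prove the upper bound. Cover $[0,N]$ by at most $\ell+1$ overlapping windows of length $2m^2$. The maximal form of Hoeffding's inequality gives $\P(\Omega>x)\le C\ell e^{-cx^2}$. Take $x=(\log\ell)^{3/4}$ and $\mathcal E=\{d_0+\chi d_1\le Km\}$. By (A),
\[
w\le C_0e^{C_0x}\one_{\mathcal E}+\bar w,\qquad\bar w=C_0e^{C_0\Omega}\one_{\{\Omega>x\}}+C_0e^{C_0x-c_0K}.
\]
All positive moments of $\bar w$ are negligible. By Jensen's inequality, so is $\E[(\E'\bar w)^\lambda]$. Since $e^{C_0x}=\ell^{o(1)}$, it remains to bound $\E[\P'(\mathcal E)^\lambda]$.

If $\chi=0$, then $\P'(\mathcal E)=p_N$, and Lemma~\ref{lem:KMT} applies. If $\chi=1$, let $n=\lfloor N/3\rfloor$. On $\mathcal E$, both $\gamma_j$ and $\tilde\gamma_j=\gamma_{N-j}-\gamma_N$ are at least $-Km$ for $j\le n$, and $|\gamma_N|\le Km$. Given $\tau$ and the first and last $n$ entries of $\tau'$, the last condition has probability at most $CKm/\sqrt N$. Hence
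\[
\P'(\mathcal E)\le CK\ell^{-1/2}\,p_n\tilde p_n ,
\]
where $\tilde p_n$ is an independent copy of $p_n$. Lemma~\ref{lem:KMT} completes the upper bound.

\medskip\noindent\textbf{Step 2.} We construct the boundary events for the lower bound. If $\chi=0$, use Lemma~\ref{lem:entrance} with $\delta=1$. On $\mathcal L_0$ we have $d_0\le m-1$ and $I\le C$, so $w\ge c$ by (B). This proves the lower bound in that case.

Now let $\chi=1$. Fix $\delta\in(0,\frac14)$, and let $T=\lfloor\delta N\rfloor$. Choose $B$, depending only on $\lambda$, with $B\min(1,\lambda)>\xi(\lambda)+1$, and put $D=\sqrt{2BT\log\ell}$. Define
\[
\mathcal L_1=\mathcal L_0\cap\{S_T\ge5\sqrt N,\ S'_T\le-5\sqrt N\},\qquad\mathcal L=\mathcal L_1\cap\{|S_T|\le D,\ |S'_T|\le D\}.
\]
Harris' inequality, applied to $\tau'$ and then to $\tau$, gives $\E[\P'(\mathcal L_1)^\lambda]\ge c_\delta\,\E[\P'(\mathcal L_0)^\lambda]$. Since $\P(|S_T|>D)\le2\ell^{-B}$, inequality \eqref{eq:compare} yields
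\begin{equation}\label{eq:L}
\E[\P'(\mathcal L)^\lambda]\ge\ell^{-\xi(\lambda)-o(1)} .
\end{equation}
Let $\tilde{\mathcal L}$ be the same event for the reversed and complemented layers. It is determined by the last $T$ sites. On $\mathcal L\cap\tilde{\mathcal L}$, both $\gamma_T$ and $\tilde\gamma_T$ lie in $[5\sqrt N,D]$.

\medskip\noindent\textbf{Step 3.} We join the two ends across the middle $n=N-2T\ge N/2$ sites. Let $\mathcal D$ be the event that $|S_{T+j}-S_T|\le2\sqrt N$ for all $j\le n$. Kolmogorov's inequality gives $\P(\mathcal D)\ge\frac34$. Fix $\tau\in\mathcal D$, and fix the outer entries of $\tau'$ so that $\mathcal L\cap\tilde{\mathcal L}$ holds.

For $r\in\{0,\dots,m-1\}$, we have $\gamma_N=r$ if and only if $S'_{N-T}-S'_T=y$, where
\[
y=S_{N-T}-S_T-2(\tilde\gamma_T-\gamma_T+r).
\]
This number has the parity of $n$, and $|y|\le3D=o(N)$ for large $\ell$. By Stirling's formula, the probability of this increment is at least
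\[
cN^{-1/2}e^{-y^2/n}\ge cN^{-1/2}\ell^{-36B\delta}.
\]
Given the increment, put $b_j=S'_{T+j}-S'_T-jy/n$. Then $b_j/(n-j)$ is a martingale for $j<n$, and $b_j$ has variance at most $j$. Doob's inequality on $j\le n/2$, and the same bound for the reversed bridge, show that $\max_j|b_j|>3\sqrt N$ has probability at most $4/9$.

Outside that event, $\gamma$ stays within $\frac72\sqrt N$ of its chord on $[T,N-T]$. Both ends of the chord are at least $5\sqrt N$, so $\gamma_j\ge\sqrt N\ge Km$ on this interval. Together with \eqref{eq:L0} at both ends, this gives $d_0\le m-1$, $d_1\le2(m-1)$ and $I\le C$. Thus $w\ge c$ by (B). Summing over the $m$ values of $r$,
\[
\E'w\ge c\,\ell^{-1/2-36B\delta}\,\one_{\mathcal D}\,\P'(\mathcal L)\,\P'(\tilde{\mathcal L}).
\]
The last three factors depend on disjoint parts of $\tau$. Take the $\lambda$th moment, use \eqref{eq:L}, and let $\delta\to0$.
\end{proof}

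We now check (A) and (B) for the open ASEP.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\max(\a,\b)\le1$, and of Theorem~\ref{thm:weak}]
If $\a=\b=1$, then $w\equiv1$ and $\mu_N$ is uniform. Otherwise $\a<1$, and we let $\chi=\one_{\{\b<1\}}$.

For fixed parameters, take $m=1$. Since $W_\sigma(\a\b)\le1$, condition (A) holds. If $d_0=\chi d_1=0$, then $w=W_\sigma(\a\b)$. So (B) follows from Proposition~\ref{prop:W}(2), with $c_0$ small enough that $e^{-c_0}\ge q$.

In the setting of Theorem~\ref{thm:weak}, take $m=\lceil(1-q)^{-1}\rceil$ and $s=u+v$. Then $\ell\asymp N(1-q)^2$ and $e^{-4/m}\le q\le e^{-1/m}$. By Proposition~\ref{prop:W}(3),
\begin{equation}\label{eq:wweak}
m^sw\asymp q^{ud_0+vd_1}(M/m^2)^{-s},
\end{equation}
with constants depending only on $s$. At least $m^2$ indices lie within distance $m^2$ of a minimizer of $\gamma$. Hence $e^{-4\Omega}\le M/m^2\le I$, provided $c_0\le1$. Since $I^{-s}\ge e^{-sI}$, the weights $m^sw$ satisfy (A) and (B).

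In both cases, Theorem~\ref{thm:two} gives $f_N:=2^N\mu_N=\E'w/\E w$. Apply Proposition~\ref{prop:MC} with exponents $\lambda$ and $1$, and use $\xi(1)=\frac12$. This yields
\begin{equation}\label{eq:fN}
\frac{\log\E[f_N^\lambda]}{\log\ell}\longrightarrow(1+\chi)\Big(\frac\lambda2-\xi(\lambda)\Big).
\end{equation}
For $\lambda\ne1$ we have $H_\lambda(\mu_N)=N\log2-(\lambda-1)^{-1}\log\E[f_N^\lambda]$, which proves the claim.

The left side of \eqref{eq:fN} is convex in $\lambda$, and the limit is differentiable by Lemma~\ref{lem:C1}. So the derivatives at $\lambda=1$ converge. This means that $\E[f_N\log f_N]/\log\ell\to\frac{1+\chi}2\theta(1)$. Since $H_1(\mu_N)=N\log2-\E[f_N\log f_N]$, the case $\lambda=1$ follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KPZ}]
Fix $L$, and take $q=e^{-2/\sqrt n}$ and $N=\lfloor nL\rfloor$. By \eqref{eq:wweak}, after a deterministic normalization, $w$ is within constant factors of
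\[
\Theta_n=q^{v\gamma_N}\Big(\frac1n\sum_{j=0}^Nq^{\gamma_j}\Big)^{-u-v},
\]
and these factors do not depend on $L$. Apply Donsker's theorem and the Skorokhod representation to each layer separately, on independent spaces. Then $\Theta_n\to\Theta$ almost surely as $n\to\infty$. Moreover, $\Theta_n\le C_L\exp(C\max_j|\gamma_j|/\sqrt n)$ is bounded in every $L^p$. So $\E'\Theta_n\to\E[\Theta\mid B_1]$ in every $L^p$.

Consequently, for $n$ large depending on $L$, we have $\E[f_N^\lambda]\asymp\E[f_L^\lambda]$ with constants independent of $L$, and $\ell\asymp L$. The first claim now follows from \eqref{eq:fN}, along any sequence $L\to\infty$. The second follows by convexity, as above.
\end{proof}

\section{The high and low density phases and the coexistence line}\label{sec:HD}

It remains to treat $\b>1$ and $\a\le\b$. Let $\iota=\one_{\{\a=\b\}}$. Put $\a_*=\b$ if $\a=\b$, and otherwise fix $\a_*$ with $\max(\a,1)<\a_*<\b$. For $0\le t\le N$, define
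\[
u_t(\tau)=\sum_{\tau'}\a_*^{\gamma_0-\gamma_t}\b^{\gamma_N-\gamma_t}=\prod_{j\le t}(1+\a_*)\a_*^{-\tau_j}\prod_{j>t}(1+\b^{-1})\b^{\tau_j}.
\]
Fix $\lambda>0$, and let $\Lambda_\lambda(x)=(1+x)^\lambda(1+x^{-\lambda})$. This function is strictly increasing for $x\ge1$. Therefore
\begin{equation}\label{eq:V}
V_t:=\sum_\tau u_t(\tau)^\lambda=\Lambda_\lambda(\a_*)^t\Lambda_\lambda(\b)^{N-t},\qquad\sum_tV_t\asymp N^\iota\Lambda_\lambda(\b)^N .
\end{equation}

Let $\nu_t=u_t^\lambda/V_t$. This is a product measure with density below $\frac12$ on the sites up to $t$, and above $\frac12$ after $t$. Hence, for some $\vartheta<1$,
\begin{equation}\label{eq:Hell}
\sum_\tau\sqrt{\nu_s(\tau)\nu_t(\tau)}=\vartheta^{|s-t|}.
\end{equation}
Let $\nu'_t$ be the product measure on $\tau'$ with density $\a_*/(1+\a_*)$ up to $t$ and $1/(1+\b)$ after $t$. Set $R_t=\nu_t\otimes\nu'_t$. Under $R_t$, the walks $S$, $-S'$ and $\gamma$ drift upwards as one moves away from $t$ in either direction. By Hoeffding's and Minkowski's inequalities, the variable
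\[
M_t=\sum_{j=0}^Nq^{\max(\gamma_j-\gamma_t,0)}
\]
is bounded in every $L^p(R_t)$, uniformly in $t$ and $N$. If $t$ minimizes $\gamma$, then $M=M_t$. In that case Proposition~\ref{prop:W}(1) gives $W_\sigma(\a\b)\le CM_t^k$ for a fixed $k$.

\begin{proposition}\label{prop:HD}
For every $\lambda>0$, the function $G(\tau)=\sum_{\tau'}w(\tau,\tau')$ satisfies $\sum_\tau G(\tau)^\lambda\asymp N^\iota\Lambda_\lambda(\b)^N$.
\end{proposition}

\begin{proof}
Decomposing according to the first minimizer of $\gamma$ gives $G\le C\sum_tG_t$. Here $G_t=u_tY_t$, and $Y_t(\tau)$ is the average of $M_t^k$ under $\nu_t'$. All moments of $Y_t$ under $\nu_t$ are bounded. Two applications of the Cauchy--Schwarz inequality and \eqref{eq:Hell} give
\[
\sum_\tau(G_sG_t)^{\lambda/2}\le\sqrt{V_sV_t}\;\vartheta^{|s-t|/2}\big(\nu_s[Y_s^{2\lambda}]\,\nu_t[Y_t^{2\lambda}]\big)^{1/4}\le C\sqrt{V_sV_t}\;\vartheta^{|s-t|/2}.
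\]
If $t$ maximizes $G_t(\tau)$, then $G_s\le\sqrt{G_sG_t}$ for all $s$. Using H\"older's inequality when $\lambda>1$, and subadditivity otherwise, we get
\[
\Big(\sum_sG_s\Big)^\lambda\le\sum_t\Big(\sum_s\sqrt{G_sG_t}\Big)^\lambda\le C\sum_{s,t}\vartheta^{-|s-t|/4}(G_sG_t)^{\lambda/2}.
\]
Summing over $\tau$ and using $2\sqrt{V_sV_t}\le V_s+V_t$ yields $\sum_\tau G^\lambda\le C\sum_tV_t$. With \eqref{eq:V}, this is the upper bound.

For the lower bound, let $\mathcal A_t$ be the set of $\tau$ with $S_j-S_t\ge\delta|j-t|$ for all $j$. These sets are disjoint. If $\delta>0$ is smaller than the drifts, then $\nu_t(\mathcal A_t)\ge c$. Likewise, $\nu'_t(S'_j\le S'_t\text{ for all }j)\ge c$. When both events occur, $t$ minimizes $\gamma$ and $M\le C$, so $W_\sigma(\a\b)\ge c$ by Proposition~\ref{prop:W}(2). Hence $G\ge cu_t$ on $\mathcal A_t$, provided that $\a=\a_*$ or $t=0$. If $\a=\b$ we sum over all $t$, and otherwise we use only $t=0$.
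\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\max(\a,\b)>1$]
We have $\mu_N=G/\sum_\tau G$ and $\Lambda_\lambda(\b)/\Lambda_1(\b)^\lambda=\rho^\lambda+(1-\rho)^\lambda$. Proposition~\ref{prop:HD} therefore gives
\[
\sum_\tau\mu_N(\tau)^\lambda\asymp N^{\iota(1-\lambda)}\big(\rho^\lambda+(1-\rho)^\lambda\big)^N .
\]
This proves the theorem for $\lambda\ne1$. From now on $\lambda=1$, and we proceed in two steps.

\medskip\noindent\textbf{Step 1.} We reduce the entropy to the mean of a linear statistic. Let $\pi_t=V_t/\sum_sV_s$. This distribution is uniform if $\a=\b$, and truncated geometric otherwise. Let $Q_0(t,\tau,\tau')=\pi_tR_t(\tau,\tau')$.

Let $Q$ be the law of $(t,\tau,\tau')$, where $(\tau,\tau')$ has law proportional to $w$ and $t$ is the first minimizer of $\gamma$. The density of $Q$ with respect to $Q_0$ is
\[
\Phi_t=\frac{\sum_sV_s}{\sum_\tau G}\;\one_{\{t\text{ is the first minimizer}\}}\,(\a/\a_*)^{d_0}\,W_\sigma(\a\b).
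\]
The first factor is bounded by Proposition~\ref{prop:HD}. Hence $\Phi_t\le CM_t^k$ is bounded in $L^2(R_t)$, uniformly in $t$. In particular, the relative entropy of $Q$ with respect to $Q_0$ is bounded. So is that of $\mu_N$ with respect to the marginal $\mu^0=\sum_t\pi_t\nu_t$. Since $\mu^0(\tau)=\pi_t\nu_t(\tau)/Q_0(t\mid\tau)$, we obtain
\begin{equation}\label{eq:chain}
H_1(\mu_N)=\E_Q\big[-\log\pi_t-\log\nu_t(\tau)+\log Q_0(t\mid\tau)\big]+O(1).
\end{equation}

By \eqref{eq:Hell},
\[
\E_{Q_0}\big[Q_0(t\mid\tau)^{-1/2}\big]\le\sum_{s,t}\sqrt{\pi_s\pi_t}\,\vartheta^{|s-t|}\le C.
\]
Thus $\log Q_0(t\mid\tau)$ is bounded in $L^2(Q_0)$, and its $Q$-mean is $O(1)$ by Cauchy--Schwarz. If $\a<\b$, the same argument gives $\E_Q[t]=O(1)$. In both cases, $\E_Q[-\log\pi_t]=\iota\log N+O(1)$. Finally,
\[
-\log\nu_t(\tau)=t\,h_1\Big(\frac1{1+\a_*}\Big)+(N-t)\,h_1(\rho)+L_t,\qquad L_t=\sum_{j=1}^Nc_{t,j}\big(\tau_j-\nu_t[\tau_j]\big),
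\]
with $|c_{t,j}|\le C$. The two one-site entropies agree when $\a=\b$. So \eqref{eq:chain} becomes
\begin{equation}\label{eq:linear}
H_1(\mu_N)=Nh_1(\rho)+\iota\log N+\sum_t\pi_t\,\E_{R_t}[\Phi_tL_t]+O(1).
\end{equation}

\medskip\noindent\textbf{Step 2.} We show that the sum in \eqref{eq:linear} is $O(\sqrt{\log N})$. Let $n=\lceil A\log N\rceil$ for a large constant $A$. Note that $\|L_t\|_{L^2(R_t)}\le C\sqrt N$. If $\a<\b$, the terms with $t>n$ therefore contribute $O(1)$, and we may assume $t\le n$ in that case.

Call the sites $t-n<i\le t+n$ \emph{near}. Sample $(\tau,\tau')$ from $R_t$, and obtain a second configuration by resampling all other sites. Write $\hat\Phi_t$ for the value of $\Phi_t$ at the second configuration. For small $\delta>0$, with probability at least $1-Ce^{-cn}$, both paths satisfy $\gamma_j-\gamma_t\ge\delta n$ for all $|j-t|>n$.

On this event, the indicator in $\Phi_t$ is the same for both paths. If it equals $1$, then the factor $(\a/\a_*)^{d_0}$ is also the same, and the two compositions agree at all levels below $\delta n$. Proposition~\ref{prop:W}(4) then gives $|\Phi_t-\hat\Phi_t|\le CN^Ce^{-cn}$. Since always $\Phi_t\le CN^k$, we can choose $A$ so that $\|\Phi_t-\hat\Phi_t\|_2\le1/N$.

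Let $\bar\Phi_t$ be the conditional expectation of $\Phi_t$ given the near sites. Then $\|\Phi_t-\bar\Phi_t\|_2\le1/N$. The terms of $L_t$ outside the near sites are centered and independent of $\bar\Phi_t$, and the sum of the other terms has $L^2$ norm at most $C\sqrt n$. Hence
\[
\big|\E_{R_t}[\Phi_tL_t]\big|\le CN^{-1/2}+C\sqrt n\,\|\bar\Phi_t\|_2\le C\sqrt{\log N}.
\]
Together with \eqref{eq:linear}, this completes the proof.
\end{proof}

\end{document}
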